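\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand\PHI{\boldsymbol{\Phi}}
\newcommand\cC{\mathcal{C}}
\newcommand\eul{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\Fix{\texttt{Fix}}
\newcommand\Defer{\texttt{Defer}}
\newcommand\step[3]{\par\smallskip\noindent
  \makebox[2.5em][l]{\small\sffamily #1}\hspace{#2}%
  \parbox[t]{\dimexpr\linewidth-3em-#2\relax}{\small\sffamily #3}\par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Algo}[theorem]{Algorithm}

\title{\bf A Simpler Algorithm for Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coja-Oghlan [SIAM J.\ Comput.\ 2010] proved that a random $k$-SAT formula with $n$ variables and $m$ clauses can be solved in polynomial time with high probability if $m/n\leq(1-\eps_k)2^k\ln(k)/k$, for some sequence $\eps_k\to0$.
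We give a short, self-contained proof of this theorem, based on a new deterministic algorithm that tests each variable at most once.
The analysis consists of three counting estimates, a Chernoff bound and a union bound.
It gives $\eps_k=4\ln\ln k/\ln k$ for large $k$ and a running time of $O(n\log n)$.
\end{abstract}

\section{Introduction}

\subsection{Solving random $k$-SAT}

Form a $k$-SAT formula $\PHI$ with $m$ clauses by drawing each of its $km$ literals independently and uniformly from the $2n$ literals over $V=\{x_1,\ldots,x_n\}$.
We fix $k$ and let $n\to\infty$; an event holds \emph{with high probability} (``w.h.p.'') if its probability tends to one.
For large $k$, solutions exist w.h.p.\ up to a density $m/n$ of about $2^k\ln2$~\cite{AP}, whereas the classical heuristics find them only up to densities of order $2^k/k$.

Coja-Oghlan~\cite{CO} gained a factor of order $\ln k$ over these heuristics.
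His main theorem asserts that there are a sequence $\eps_k\to0$ and a polynomial time algorithm that satisfies $\PHI$ w.h.p.\ whenever $m/n\leq(1-\eps_k)2^k\ln(k)/k$.
The proof is a long analysis of a three-phase local search algorithm called \Fix.
We prove the theorem with a different algorithm, which is much easier to analyze.

\begin{theorem}\label{Thm_main}
There are a constant $k_0$ and a deterministic algorithm \Defer\ with the following property.
If $k\geq k_0$ and
$$\frac mn\leq\frac{2^k}{k}\,(\ln k-4\ln\ln k),$$
then $\Defer(\PHI)$ runs in time $O(n\log n)$ and returns a satisfying assignment with probability $1-O(1/n)$.
\end{theorem}

The theorem of~\cite{CO} follows with $\eps_k=4\ln\ln k/\ln k$ for $k\geq k_0$ and $\eps_k=1$ for $k<k_0$.
As in~\cite{CO}, the result is about large $k$, and we do not try to make $k_0$ small.

\subsection{A digression: the clustering threshold}

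There are reasons to think that $2^k\ln(k)/k$ is the right scale for efficient algorithms.
Achlioptas and Coja-Oghlan~\cite{ACO} showed that slightly above this density the set of solutions shatters into small, well separated pieces.
Wang, Yin, Yu and Zhang~\cite{WYYZ} recently located the reconstruction and rigidity thresholds, both at $2^k(\ln k+\ln\ln k+O(1))/k$.
Moreover, Bresler and Huang~\cite{BH} proved a hardness result for low degree polynomial algorithms at about $4.911\cdot2^k\ln(k)/k$.
None of these results is needed below.

\subsection{Related work}

Table~\ref{Table_alg} lists the rigorous results closest to ours.
We know of no earlier proof of the theorem other than the analysis of \Fix.
The positive result of~\cite{BH} is obtained by simulating \Fix, and recent papers~\cite{HLY,WYYZ} still refer to \Fix\ for this range of densities.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
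Algorithm&Density reached&Success probability&Ref.\\\hline
Unit Clause&$\Theta(2^k/k)$&$\Omega(1)$&\cite{CF}\\
Shortest Clause&$\Theta(2^k/k)$&w.h.p.&\cite{CR}\\
Shortest Clause with backtracking&$\sim1.817\cdot2^k/k$&w.h.p.&\cite{FS}\\
\Fix&$\sim2^k\ln(k)/k$&w.h.p.&\cite{CO}\\
\Defer&$2^k(\ln k-4\ln\ln k)/k$&w.h.p.&this paper\\\hline
\end{tabular}
\caption{Rigorous guarantees for large $k$}\label{Table_alg}
\end{table}

Our main debt is to \Fix.
It is the source of the plan to start from the all-true assignment, to repair a violated clause through a variable on which no other clause depends, and to leave a small sparse formula for the end.
The calculation that explains the factor $\ln k$ is also from~\cite{CO}.

The remaining ingredients have precedents too.
Giving a variable one value unless a constraint forces the other is the greedy rule of Pluh\'ar~\cite{Pluhar} and of Cherkashin and Kozik~\cite{CK} for hypergraph coloring.
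Attending to short clauses first goes back to~\cite{CF,CR}, and putting aside the variables of a dangerous clause is Beck's device~\cite{Beck}.
We view the run of the algorithm as a sequence of independent queries, as Krivelevich and Sudakov~\cite{KS} do for depth first search.
Proposition~\ref{Prop_sparse} is a standard sparsity estimate of the kind used by Chv\'atal and Szemer\'edi~\cite{CS}.

\subsection{Techniques and outline}

When \Fix\ finds that some clause depends on a variable, it passes over that variable and may test it again later.
Its analysis therefore has to follow the number of clauses that depend on a single variable, and their distribution over the variables, through two successive random processes.
This accounts for most of the work in~\cite{CO}.

In \Defer\ the outcome of a test is final.
If some clause depends on the variable, the variable becomes true for good, and otherwise it becomes false for good.
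As a result, every clause that the algorithm discovers is disposed of at once, or at the end of the current repair.
Each test thus involves only possible clauses that are known to be absent or have never been looked at.
So there is no distribution to follow, and it suffices to count how many possible clauses are looked at.

Section~\ref{Sec_pre} provides two elementary lemmas.
Section~\ref{Sec_alg} describes \Defer\ and reduces Theorem~\ref{Thm_main} to two propositions, which are proved in Sections~\ref{Sec_few} and~\ref{Sec_sparse}.

\section{Preliminaries and notation}\label{Sec_pre}

\subsection{Adaptive trials}

We use the following form of the Chernoff bound.

\begin{lemma}\label{Lemma_trials}
Suppose that a random process performs at most $Q$ trials, one after another and chosen adaptively, and that each trial succeeds with conditional probability at most $p$ given the past.
If $Qp\leq\mu$, then the number $X$ of successes satisfies $\pr[X\geq2\mu]\leq(\eul/4)^\mu$.
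\end{lemma}
\begin{proof}
Append failures so that there are exactly $\lfloor Q\rfloor$ trials.
Conditioning on one trial at a time gives $\Erw[2^X]\leq(1+p)^Q\leq\eul^\mu$.
Now apply Markov's inequality to $2^X$.
\end{proof}

\subsection{Random $k$-SAT formulas}

Let $\cC$ be the set of all $(2n)^k$ ordered $k$-tuples of literals, in lexicographic order.
A variable may appear several times in a tuple.
We call the elements of $\cC$ \emph{tuples} and reserve the word \emph{clause} for the tuples that occur in the formula at hand.
Our algorithm ignores the order and the multiplicities of the clauses, so its input is in effect a subset of $\cC$.

Assume $m\geq1$ and put $\lambda=m/(2n)^k$.
Let $\PHI^*\subset\cC$ contain each tuple independently with probability $1-\eul^{-\lambda}\leq\lambda$.

\begin{lemma}\label{Lemma_Poisson}
For any family $\mathcal A$ of subsets of $\cC$ we have $\pr[\PHI\in\mathcal A]\leq\eul\sqrt m\cdot\pr[\PHI^*\in\mathcal A]$.
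\end{lemma}
\begin{proof}
Draw a Poisson number, with mean $m$, of independent uniform tuples.
The multiplicities of the individual tuples are independent Poisson variables with mean $\lambda$, so the set of tuples drawn is distributed as $\PHI^*$.
With probability $\eul^{-m}m^m/m!\geq1/(\eul\sqrt m)$ there are exactly $m$ draws, and given this event we obtain $\PHI$.
\end{proof}

\section{The algorithm \Defer}\label{Sec_alg}

From now on $k$ exceeds a large constant $k_0$, and $n$ is large in terms of $k$.
We put
$$\omega=\ln k-4\ln\ln k,\qquad\ell=\lfloor k/\ln^2k\rfloor,$$
and assume that $1\leq m\leq\omega2^kn/k$.

In Phase~1 each variable is \emph{open}, \emph{true}, \emph{false} or \emph{deferred}.
All variables start out open, and only an open variable can change its state.
True and false variables are called \emph{assigned}.
The literal $x$ is \emph{live} if $x$ is open or true, and the literal $\bar x$ is \emph{live} if $x$ is false.
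All other literals are \emph{dead}.
In other words, open variables count as true for the time being, and a deferred variable helps no clause.

To \emph{postpone} a clause means to mark it as postponed and to defer its open variables, one at a time.
A tuple is \emph{satisfied} if an assigned variable makes one of its literals true.
It is \emph{active} if it is neither satisfied nor postponed.
Note that an inactive tuple never becomes active again.
We say that an \emph{active} tuple
\begin{itemize}
\item is \emph{short} if it contains fewer than $k/2$ distinct open variables,
\item is \emph{violated} if it contains no live literal,
\item \emph{blocks} the open variable $x$ if $x$ is its only live literal (possibly repeated).
\end{itemize}

\begin{Algo}$\Defer(\Phi)$\\
\emph{Input:} a $k$-SAT formula $\Phi$. \emph{Output:} a satisfying assignment, or ``fail''.
\step{1a.}{0em}{Declare all variables open.}
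\step{1b.}{0em}{Repeat Steps 1c--1f.}
\step{1c.}{1.5em}{While there is a short clause, postpone the first one.}
\step{1d.}{1.5em}{If no clause is violated, go to Phase~2. Otherwise let $C$ be the first violated clause, and let $y_1,\ldots,y_\ell$ be its first $\ell$ distinct open variables.}
\step{1e.}{1.5em}{For $j=1,\ldots,\ell$: if some clause blocks $y_j$, set $y_j$ to true, and otherwise set it to false.}
\step{1f.}{1.5em}{If $C$ is not satisfied, postpone it.}
\end{Algo}

The variables $y_1,\ldots,y_\ell$ exist because $C$ is not short.
They occur only negatively in $C$, because $C$ has no live literal.
We call an execution of Steps~1e--1f a \emph{round}, and we call the round \emph{bad} if it sets all of $y_1,\ldots,y_\ell$ to true.
Thus Step~1f postpones $C$ exactly in the bad rounds.
Each round makes $C$ inactive, so Phase~1 terminates.

\begin{fact}\label{Fact_end}
At the end of Phase~1, every clause that is not postponed contains a live literal.
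Every postponed clause contains at most $3k/4$ assigned variables, and its other variables are deferred.
\end{fact}
\begin{proof}
At the end, a clause that is not postponed is either satisfied, or active and not violated.
In both cases it has a live literal.

Variables are assigned only during rounds.
A clause that is active at the start of a round is not short, so it has at most $k/2$ assigned variables, and the round adds at most $\ell\leq k/4$.
Hence a clause has at most $3k/4$ assigned variables when it is postponed.
After that it has no open variables, so its variables keep their states.
\end{proof}

The heart of the matter is the following bound, proved in Section~\ref{Sec_few}.

\begin{proposition}\label{Prop_few}
With probability $1-\exp(-\Omega(n))$, Phase~1 of $\Defer(\PHI)$ postpones at most $n/k^3$ clauses.
\end{proposition}

Phase~2 satisfies the postponed clauses by a special case of the pure literal rule.

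\step{2a.}{0em}{Set all open variables to true. Let $P$ be the set of postponed clauses.}
\step{2b.}{0em}{While some deferred variable has exactly one occurrence in $P$, set the first such variable so as to satisfy the clause containing it, and remove that clause from $P$.}
\step{2c.}{0em}{If $P\neq\emptyset$, output ``fail''. Otherwise set the remaining deferred variables to true and output the assignment.}

\medskip\noindent
Its success rests on a property of $\PHI$ that does not involve the algorithm, proved in Section~\ref{Sec_sparse}.

\begin{proposition}\label{Prop_sparse}
With probability $1-O(1/n)$ the following holds.
For every set of $s$ clauses of $\PHI$ with $1\leq s\leq n/k^3$, more than $3ks/4$ variables have exactly one occurrence in that set.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Assume that the events of Propositions~\ref{Prop_few} and~\ref{Prop_sparse} occur.
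Suppose that $s\geq1$ clauses remain in $P$ at some point of Step~2b.
More than $3ks/4$ variables have exactly one occurrence in $P$.
By Fact~\ref{Fact_end}, at most $3ks/4$ of them were assigned in Phase~1, and the others were deferred.
A variable that Step~2b has already set no longer occurs in $P$.
So Step~2b can continue until $P=\emptyset$, and the output satisfies all postponed clauses.
It also makes every literal true that was live at the end of Phase~1.
By Fact~\ref{Fact_end} it therefore satisfies all other clauses.

As for the running time, in Phase~1 each variable is tested at most once and changes its state at most once.
Both operations involve only the clauses containing that variable.
Keep the short clauses and the violated clauses in two priority queues; each clause enters each queue at most once.
In Phase~2, keep a count of the occurrences of each variable in $P$, and a priority queue of the deferred variables with count one.
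Since $m=O(n)$, the total time is $O(n\log n)$.
\end{proof}

\section{Proof of Proposition~\ref{Prop_few}}\label{Sec_few}

\subsection{Outline}

Informally, the reason that few clauses are postponed is this.
About $kn^{k-1}$ tuples block a given variable, and on average at most about $\omega$ of them are clauses.
So each test in Step~1e should set its variable to false with probability at least about $\eul^{-\omega}=\ln^4(k)/k$.
A round makes $\ell\approx k/\ln^2k$ tests and is therefore rarely bad.
There should be at most about $\omega n/k$ rounds, one for each all-negative clause.
Together they use only $O(n/\ln k)$ variables, which leaves very few clauses short.

To make this precise, we run Phase~1 on $\PHI^*$ and reveal the formula through \emph{queries} of the form ``is this tuple a clause?''.
A query with a positive answer is a \emph{hit}.
Phase~1 accesses the formula only by \emph{searching} for a clause that is short (Step~1c), is violated (Step~1d), or blocks $y_j$ (Step~1e).
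Which tuples have the required property depends only on the states of the variables and on the list of postponed clauses.
We carry out a search by querying these tuples in order, \emph{skipping those that have been queried before}, and stopping at the first hit.

\begin{lemma}\label{Lemma_skip}
No search skips a clause. Hence the query process reproduces Phase~1 exactly.
\end{lemma}
\begin{proof}
We must check that an earlier hit never has the property sought by a later search.
A hit in Step~1c is postponed immediately.
A hit in Step~1e is satisfied immediately, because $y_j$ is set to true.
A hit $C$ in Step~1d is satisfied or postponed by the end of the ensuing round.
In all three cases the clause is inactive from then on.
Finally, the searches during the round for $C$ look for blocking clauses, and $C$ blocks nothing, since it has no live literal until it is satisfied.
\end{proof}

Each query is determined by the earlier answers and concerns a new tuple.
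Given the past, it is thus a hit with probability $1-\eul^{-\lambda}\leq\lambda$.
Set
$$N=2n\ln(k)/k,\qquad M=n/k^3.$$
We \emph{halt} the process just before the number of rounds would exceed $N$ or the number of postponed clauses would exceed $M$.
All statements below refer to this halted process.
Throughout it,
\begin{equation}\label{eq_sizes}
\begin{split}
&\text{at most $kM=n/k^2$ variables are deferred, and}\\
&\text{at most $\ell N+kM\leq2n/\ln k+n/k^2\leq n/200$ variables are not open.}
\end{split}
\end{equation}
In Section~\ref{Sec_count} we deduce the following deterministic bounds from~(\ref{eq_sizes}).

\begin{lemma}\label{Lemma_count}
Let $K=k(n+n/k^2+1)^{k-1}$.
\begin{enumerate}
\item At any time, at most $K$ tuples block any given open variable.
\item Step~1c makes at most $5^{-k}(2n)^k$ queries in total.
\item Step~1d makes at most $n^k+Kn/k^2$ queries in total.
\end{enumerate}
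\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop_few}]
Let $X_c$ and $X_d$ be the numbers of hits in Steps~1c and~1d, and let $X_f$ be the number of bad rounds.
If Phase~1 postpones more than $M$ clauses of $\PHI^*$, then the process is halted, and so
\begin{equation}\label{eq_events}
X_c>M/2\qquad\text{or}\qquad X_d>N\qquad\text{or}\qquad X_f>M/2.
\end{equation}
We apply Lemma~\ref{Lemma_trials} to each of the three variables.
Our assumption on $m$ gives $\lambda\leq\omega/(kn^{k-1})$, whence
\begin{equation}\label{eq_K}
\lambda K\leq\omega(1+k^{-2}+n^{-1})^{k-1}\leq\omega\eul^{2/k}\leq\omega+1.
\end{equation}

For $X_c$ the trials are the queries of Step~1c, and $p=\lambda$.
By part~2 of Lemma~\ref{Lemma_count} and $m\leq2^kn$,
$$Qp=5^{-k}m\leq(2/5)^kn\leq M/4.$$

For $X_d$ the trials are the queries of Step~1d, and again $p=\lambda$.
By part~3 of Lemma~\ref{Lemma_count} and~(\ref{eq_K}),
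$$Qp\leq\omega n/k+(\omega+1)n/k^2\leq(\omega+1)n/k\leq N/2.$$

For $X_f$ the trials are the rounds, of which there are at most $Q=N$.
In Step~1e, the variable $y_j$ is set to false if none of the unqueried tuples blocking it is a clause.
By part~1 of Lemma~\ref{Lemma_count} and~(\ref{eq_K}), the conditional probability of this event, given all earlier answers, is at least
$\eul^{-\lambda K}\geq\eul^{-\omega-1}=\ln^4(k)/(\eul k)$.
Therefore, given the past, a round is bad with probability at most
$$\left(1-\frac{\ln^4k}{\eul k}\right)^{\ell}\leq\exp\left(-\frac{\ln^2k}{2\eul}\right)\leq k^{-3}.$$
With $p=k^{-3}$ we get $Qp=2n\ln(k)/k^4\leq M/4$.

By Lemma~\ref{Lemma_trials}, the probability of~(\ref{eq_events}) is at most $2(\eul/4)^{M/4}+(\eul/4)^{N/2}=\exp(-\Omega(n))$.
Passing from $\PHI^*$ to $\PHI$ by Lemma~\ref{Lemma_Poisson} costs only a factor $\eul\sqrt m=O(\sqrt n)$.
\end{proof}

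\subsection{Proof of Lemma~\ref{Lemma_count}}\label{Sec_count}

\emph{Part 1.}
A deferred variable has two dead literals, and any other variable has one.
By~(\ref{eq_sizes}) there are at most $n+n/k^2$ dead literals.
A tuple that blocks $x$ has the literal $x$ in one of its $k$ positions, and each other position holds $x$ or a dead literal.
This leaves at most $K$ possibilities.

\medskip\noindent
\emph{Part 2.}
Let $W$ be the set of variables that are not open when the process ends.
A tuple queried in Step~1c contains fewer than $k/2$ distinct variables outside $W$.
So more than $k/2$ of its positions hold a variable that lies in $W$ or appears in an earlier position.
There are at most $2^k$ choices for the set of these positions.
If we fill in the tuple from left to right, then by~(\ref{eq_sizes}) each of these positions admits at most $2(|W|+k)\leq2n/100$ literals.
Hence there are at most $2^k100^{-k/2}(2n)^k=5^{-k}(2n)^k$ such tuples, and none is queried twice.

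\medskip\noindent
\emph{Part 3.}
There are $n^k$ all-negative tuples.
Let $D$ be any other tuple that is queried in Step~1d.
It had a live literal at the start, it has none at the time of the query, and it has been active all along.
Consider a moment at which $D$ lost its last live literal.
A literal dies only when an open variable $x$ is set to false or deferred, and the literal that dies is $x$.
So $D$ blocked $x$ just before that moment.

If $x$ was set to false, then the search for a clause blocking $x$ had just ended without a hit.
In that case $D$ had already been queried, and Step~1d would have skipped it.
Thus $x$ was deferred.
At most $n/k^2$ variables are ever deferred, and by part~1 each of them accounts for at most $K$ tuples $D$.
\qed

\section{Proof of Proposition~\ref{Prop_sparse}}\label{Sec_sparse}

Let $1\leq s\leq n/k^3$ and put $y=ks/n\leq k^{-2}$.
Fix $s$ of the $m$ clauses of $\PHI$ and reveal their $ks$ variables one by one.
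Call a position a \emph{repeat} if its variable has appeared in an earlier position.
Given the past, each position is a repeat with probability at most $y$.
So the probability of at least $ks/8$ repeats is at most $2^{ks}y^{ks/8}$.
The number of ways to choose the $s$ clauses is at most $(\eul m/s)^s\leq(\eul k2^k/y)^s$.
Hence the probability that some choice has at least $ks/8$ repeats is at most
$$\left(\eul k4^ky^{k/8-1}\right)^s\leq\left(\eul k4^kk^{4-k/4}\cdot y\right)^s\leq y^s\leq\frac{ks}{n}\,2^{1-s}.$$
The sum of these bounds over $s$ is at most $4k/n$.

Finally, suppose that a set of $s$ clauses has fewer than $ks/8$ repeats.
A variable with $t\geq2$ occurrences causes $t-1\geq t/2$ repeats, so such variables fill fewer than $ks/4$ positions.
More than $3ks/4$ positions remain, and each holds a variable that occurs exactly once.
\qed

\end{document}
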